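# Automorphisms and the nef cone of Calabi–Yau threefolds in positive characteristic

Claude

*Autonomous unpublished manuscript*

Let $X$ be a Calabi–Yau threefold over an algebraically closed field $k$ of characteristic $p>0$. Suppose that $X$ *lifts*, so that there is a smooth projective family

$$
\begin{array}{ccccc}
X&\longrightarrow&\mathcal X&\longleftarrow&X_0\\
\downarrow&&\downarrow&&\downarrow\\
\operatorname{Spec}k&\longrightarrow&\operatorname{Spec}R&\longleftarrow&\operatorname{Spec}\overline K
\end{array}
$$

over a complete discrete valuation ring $R$ with residue field $k$ and fraction field $K$ of characteristic zero. We prove that the cone conjecture of Morrison [Mo] and Kawamata [Ka] passes from $X_0$ to $X$, for every $p$. If $\operatorname{Aut}(X_0)$ has a rational polyhedral fundamental domain on the effective nef cone of $X_0$, then the same holds for $X$ (Theorem 2.7). The corresponding statement for birational automorphisms and the effective movable cone is also true, and in that case $X$ has only finitely many minimal models (Theorem 3.5).

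The starting point is the theorem of Grassi and Morrison [GM]. They found such a domain in the closed nef cone of Schoen's threefold [S1], the fiber product of two general complex rational elliptic surfaces. We obtain their theorem for *every* smooth fiber product of rational elliptic surfaces with section in *every* positive characteristic, together with the movable cone conjecture and the nef cone conjecture for all of its minimal models (Theorem 4.1).

Over $\mathbb C$ much more is now known. Gachet, Lin and Wang [GLW] extended [GM] to fiber products of higher dimension, and with Stenger [GLSW] they treated the movable cone of Schoen's threefold. Lutz [Lu], building on Wilson [W], showed that both conjectures are deformation invariant for complex Calabi–Yau threefolds. Xu [X] proved them for rationally connected klt Calabi–Yau pairs, assuming good minimal models. A proof of the cone conjecture in dimension three has been announced by Li [Li]. Granting the complex case, our theorems give the conjecture for all Calabi–Yau threefolds which lift (Corollary 4.3). Nothing else below depends on [Li].

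The closest precedents for our results are Lutz's theorem and the proof by Lieblich and Maulik [LM] of the cone conjecture for K3 surfaces in odd characteristic. One would like to remove the lifting hypothesis, and we have not been able to do so. Non-liftable Calabi–Yau threefolds exist [H], some of them resolutions of singular fiber products [S2, CvS], and we do not settle the conjecture for them.

There are two obstacles to specializing a fundamental domain. The nef cone can shrink, and an automorphism of $X_0$ need not extend to $\mathcal X$. We therefore consider all smooth models of $X_0$ at once, and attach an integral linear form to each. At a class which is ample on one model, the form of that model is the smallest. Because isolated curves on a Calabi–Yau threefold lift, two different models cannot tie on an open set of such classes. Dickson's lemma then leaves only finitely many models over a fundamental domain. For the movable cone we show in addition that flops of $X$ lift. No general minimal model program is used in positive or mixed characteristic, so no prime is excluded.

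## §1

We first fix notation and collect the results to be quoted.

A *Calabi–Yau threefold* is a smooth projective threefold $Y$ over an algebraically closed field with $\omega_Y\cong\mathcal O_Y$ and $H^1(\mathcal O_Y)=0$. By duality $H^2(\mathcal O_Y)=0$. Hence, in the diagram above, every line bundle on $X$ extends uniquely to $\mathcal X$, and $X_0$ is again Calabi–Yau.

In the real vector space $N^1(Y)$ we have the ample cone $\operatorname{Amp}(Y)$, its closure $\operatorname{Nef}(Y)$, and the cone $\operatorname{Eff}(Y)$ generated by effective divisors. A divisor is *mobile* if its linear system is nonempty and has no fixed component. The closed cone generated by mobile divisors is $\operatorname{Mov}(Y)$. A superscript $e$ denotes intersection with $\operatorname{Eff}(Y)$. A *minimal model* of $Y$ is a normal $\mathbb Q$-factorial projective variety isomorphic to $Y$ in codimension one.

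On a smooth projective threefold $Y$ with trivial canonical bundle, the discrepancy of a divisorial valuation is the order of the global 3-form along it. It is $0$ exactly for the divisors on $Y$. It is $1$ exactly for the valuations $v_C$ given by multiplicity along a curve $C\subset Y$ (see [KM, 2.29 and 2.45]). In particular a birational map between two such threefolds is an isomorphism in codimension one.

**Definition 1.1.** A Calabi–Yau threefold $Y$ has property

(N) if the image of $\operatorname{Aut}(Y)$ in $GL(N^1(Y))$ has a rational polyhedral fundamental domain on $\operatorname{Nef}^e(Y)$;

(M) if the image of $\operatorname{Bir}(Y)$ has a rational polyhedral fundamental domain on $\operatorname{Mov}^e(Y)$.

These cones and linear groups do not change under extension of the algebraically closed ground field. Results over $\mathbb C$ therefore apply over $\overline K$.

**Theorem 1.2 (Gachet–Lin–Stenger–Wang [GLSW, Theorem 1.4]).** *A Calabi–Yau threefold in characteristic zero has property* (M) *if and only if it has finitely many minimal models up to isomorphism and each of them has property* (N).

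**Theorem 1.3 (Looijenga [Lo, 4.1, 4.14, 4.15]).** *Let $C$ be an open convex cone, whose closure contains no line, in a real vector space with a lattice. Let $\Gamma$ be a group of lattice automorphisms preserving $C$, and let $\Sigma\subset\overline C$ be a rational polyhedral cone with $C\subset\Gamma\Sigma$. Then $\Gamma\Sigma$ is the convex hull of the rational points of $\overline C$, and $\Gamma$ has a rational polyhedral fundamental domain on it.*

**Theorem 1.4 (Keel [Ke, 0.2 and 1.9]).** *Let $L$ be a nef line bundle on a projective variety $Y$ in characteristic $p$. Let $E$ be the reduced closure of the union of the positive-dimensional subvarieties on which $L$ is not big. If $L|_E$ is numerically trivial, there is a proper morphism from $Y$ to an algebraic space contracting exactly these subvarieties. If $L|_E$ is semiample, then $L$ is semiample.*

**Theorem 1.5 (see [K2, VI.1.2 and I.2.15]).**

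(1.5.1) (Abhyankar) *Every exceptional divisor of a proper birational morphism from a normal scheme to an excellent regular scheme is birationally ruled.*

(1.5.2) *Let $\mathcal P$ be smooth and projective over $R$, and let $C$ be a smooth curve in the special fiber, with normal bundle $N$ in that fiber. Then $\operatorname{Hilb}(\mathcal P/R)$ has dimension at least $\chi(N)+1$ at $[C]$.*

We also use *Dickson's lemma*: a subset of $\mathbb N^s$ has finitely many minimal elements for the componentwise order. In particular, in any infinite family of such vectors one member is at most another.

## §2 The nef case.

The first two lemmas do not involve a lifting. The proof of 2.1 follows the method of Keel's cone theorem [Ke].

**Lemma 2.1.** *Let $Y$ be a Calabi–Yau threefold and $\Sigma\subset\operatorname{Eff}(Y)$ a rational polyhedral cone. Then $\Sigma\cap\operatorname{Nef}(Y)$ is rational polyhedral.*

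*Proof.* We may enlarge $\Sigma$ and assume that it is generated by distinct prime divisors $S_1,\dots,S_s$. Let $\mu_i:T_i\to S_i$ be the minimal resolution of the normalization. By adjunction,
$$\mu_i^*S_i\equiv K_{T_i}+\Delta_i,\qquad \Delta_i\ge0 .$$
Let $\Xi_i$ be the support of $\Delta_i+\sum_{j\ne i}\mu_i^*S_j$. Let $\mathcal C$ be the set of irreducible curves $C\subset Y$ with $S_j\cdot C\ge-n$ for all $j$. Here we choose the integer $n\ge3$ so large that every component of every $\Xi_i$ maps to a point or to a member of $\mathcal C$.

We claim that $D=\sum a_jS_j$, with all $a_j\ge0$, is nef as soon as it is nonnegative on $\mathcal C$. Suppose not. Then for some $i$ with $a_i>0$ the class $\mu_i^*D$ is negative on an extremal ray $\rho$ of $\overline{\operatorname{NE}}(T_i)$. This ray is not generated by a component of $\Xi_i$, since $\mu_i^*D$ is nonnegative on those. Being extremal, it lies in the closed cone generated by the remaining curves. So every effective divisor supported on $\Xi_i$ is nonnegative on $\rho$.

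The class $\mu_i^*D-a_iK_{T_i}$ is represented by such a divisor, hence $K_{T_i}$ is negative on $\rho$. By the cone theorem for smooth surfaces, $\rho$ is generated by a curve $B$ with $K_{T_i}\cdot B\ge-3$. As $B\not\subset\Xi_i$, we have $\mu_i^*S_i\cdot B\ge-3$ and $\mu_i^*S_j\cdot B\ge0$ for $j\neq i$. Thus $\mu_i(B)$ is a member of $\mathcal C$ on which $D$ is negative. This contradiction proves the claim.

The integer vectors $(S_j\cdot C)_j$, for $C\in\mathcal C$, are bounded below. By Dickson's lemma there are finitely many minimal ones. Since the $a_j$ are nonnegative, the corresponding inequalities $D\cdot C\ge0$ imply all the others. ∎

**Lemma 2.2.** *Let $Y$ be a Calabi–Yau threefold. Let $C$ be the interior of $\operatorname{Nef}(Y)$ or of $\operatorname{Mov}(Y)$, and let $\Gamma\subset GL(N^1(Y))$ be the image of $\operatorname{Aut}(Y)$ or of $\operatorname{Bir}(Y)$, respectively. Suppose that $\Sigma\subset\overline C\cap\operatorname{Eff}(Y)$ is a rational polyhedral cone and that $\Gamma\Sigma$ contains every rational point of $C$.*

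*Then $\overline C\cap\operatorname{Eff}(Y)$ is the convex hull of the rational points of $\overline C$, and $\Gamma$ has a rational polyhedral fundamental domain on it.*

*Proof.* Fix an ample divisor $H$ and put $\xi(x)=H^2\cdot x$. This form is positive on $\overline C\setminus\{0\}$, so its stabilizer $\Gamma_\xi$ is finite. Consider the closed convex cone
$$\sigma=\{x\in\overline C:\ \xi(\gamma x)\ge\xi(x)\text{ for all }\gamma\in\Gamma\}.$$
If $x=\sum a_iS_i$ is effective, the numbers $\xi(\gamma x)$ lie in $\sum a_i\mathbb N$, so they have a minimum. Hence $\Gamma\sigma$ contains $\overline C\cap\operatorname{Eff}(Y)$, and in particular contains $C$. Since $\Gamma$ is countable, $\sigma$ has nonempty interior.

Apply Dickson's lemma to the values of the forms $\xi\circ\gamma$ on integral generators of $\Sigma$. We get $\gamma_1,\dots,\gamma_m$ such that for each $\gamma\in\Gamma$ there is an $l$ with $\xi\circ\gamma_l\le\xi\circ\gamma$ on $\Sigma$.

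Let $x$ be a rational interior point of $\sigma$. Write $x=\gamma y$ with $y\in\Sigma$, and choose $l$ as above. The linear form $\xi\circ\gamma_l\gamma^{-1}-\xi$ is nonnegative on $\sigma$ and nonpositive at $x$, so it is zero. Therefore $x\in\Gamma_\xi\gamma_l\Sigma$. The finite union $\bigcup_l\Gamma_\xi\gamma_l\Sigma$ is closed, so it contains $\sigma$. Thus $\Gamma\Sigma=\overline C\cap\operatorname{Eff}(Y)$, and 1.3 applies. ∎

Now fix $X$, $\mathcal X$ and $X_0$ as in the introduction. We freely replace $R$ by its integral closure in a finite extension of $K$ inside $\overline K$. This does not change the residue field.

**Definition-Proposition 2.3.** A *model* is a smooth projective scheme $\mathcal Y$ over such an extension of $R$, with an identification of its geometric generic fiber with $X_0$. We write $Y$ for its special fiber. Two models are *isomorphic* if the resulting birational map between them is an isomorphism.

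(2.3.1) *We have $\omega_Y\cong\mathcal O_Y$, and specialization is an isomorphism $N^1(X_0)\to N^1(Y)$ which takes effective divisors to effective divisors. The preimage $\operatorname{Amp}(\mathcal Y)$ of $\operatorname{Amp}(Y)$ is contained in $\operatorname{Amp}(X_0)$.*

(2.3.2) *For any two models, the map $\mathcal Y\dashrightarrow\mathcal Y'$ is an isomorphism in codimension one. So is the induced map $Y\dashrightarrow Y'$.*

*Proof.* (2.3.1) The scheme $\mathcal Y$ is regular and $Y$ is an irreducible principal divisor. So line bundles on the generic fiber extend uniquely to $\mathcal Y$, and $\omega_{\mathcal Y/R}$ is trivial. Effective divisors specialize by taking closures.

Specialization is compatible with the isomorphism of $\ell$-adic cohomology, so it is injective. It is surjective because $\rho(Y)\le b_2(X_0)=\rho(X_0)$, where the equality comes from $H^2(\mathcal O_{X_0})=0$. Finally, a line bundle which is ample on $Y$ is ample on $\mathcal Y$.

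(2.3.2) This is the argument of Matsusaka and Mumford [MM]. Neither $Y$ nor $Y'$ is birationally ruled, since each carries a nonzero 3-form. By (1.5.1), applied to the normalized graph, neither is exceptional over the other model. This gives the first assertion and a birational map $Y\dashrightarrow Y'$. The latter is an isomorphism in codimension one by §1. ∎

The next proposition rests on the principle, used by Wilson [W] over $\mathbb C$, that an isolated curve on a Calabi–Yau threefold survives deformation.

**Proposition 2.4.** *Let $\mathcal L$ be a line bundle on a model $\mathcal Y$. If $\mathcal L$ is nef on $X_0$ and $L=\mathcal L|_Y$ is mobile, then $L$ is nef.*

*Proof.* An irreducible curve of negative $L$-degree lies in the base locus of $|L|$, so there are only finitely many such curves. Suppose that $C$ is one. Let $\nu:\widetilde C\to Y$ be its normalization, of genus $g$. Choose an embedding $\varphi:\widetilde C\to\mathbb P^3$ of degree $d>2g-2$, and embed $\widetilde C$ in $Y\times\mathbb P^3$ by $(\nu,\varphi)$. Since $K_Y=0$, we have $\chi(\nu^*T_Y)=3-3g=\chi(T_{\widetilde C})$. So the normal bundle has
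$$\chi(N)=\chi(\varphi^*T_{\mathbb P^3})=4d+3-3g.$$

Consider a $k$-point of $\operatorname{Hilb}(Y\times\mathbb P^3)$ near $[\widetilde C]$. It is a smooth irreducible curve of negative $L$-degree, so it projects onto one of the finitely many $L$-negative curves $C'$. Being contained in $C'\times\mathbb P^3$ is a closed condition, so in a suitable neighborhood we have $C'=C$. Comparing degrees with respect to an ample divisor on $Y$ shows that the projection to $C$ is birational. The curve is therefore the image of $(\nu,\psi)$ for some $\psi:\widetilde C\to\mathbb P^3$ of degree $d$.

The Euler sequence gives $H^1(\psi^*T_{\mathbb P^3})=0$ for all such $\psi$, so these maps form a scheme of dimension $\chi(N)$. Thus the special fiber of $\operatorname{Hilb}(\mathcal Y\times\mathbb P^3/R)$ has dimension at most $\chi(N)$ at $[\widetilde C]$. By (1.5.2), some component through this point dominates $\operatorname{Spec}R$. It yields a curve of negative $\mathcal L$-degree on $X_0$, a contradiction. ∎

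Fix an ample divisor $H$ on $X$. Given a model $\mathcal Y$ and $D\in N^1(X_0)$, specialize $D$ to $Y$, take the strict transform on $X$ by (2.3.2), and intersect with $H^2$. Call the result $h_{\mathcal Y}(D)$. This is a linear form on $N^1(X_0)$, and its values on effective divisors are nonnegative integers.

**Proposition 2.5.** *Let $\mathcal Y,\mathcal Y'$ be models and let $D$ be a rational point of $\operatorname{Amp}(\mathcal Y)$. Then $h_{\mathcal Y'}(D)\ge h_{\mathcal Y}(D)$. If equality holds, the specialization of $D$ to $Y'$ is nef.*

*Proof.* After scaling, $D$ is the class of a very ample line bundle $\mathcal L$ on $\mathcal Y$. Let $\mathcal L'$ be the corresponding line bundle on $\mathcal Y'$. By (2.3.2), $H^0(\mathcal Y,\mathcal L)=H^0(\mathcal Y',\mathcal L')$, and we may identify Weil divisors on $Y$, $Y'$ and $X$.

For a section $s$ not divisible by the uniformizer of $R$, put
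$$B=\operatorname{div}(s|_{Y'})-\operatorname{div}(s|_Y).$$
The ratio of two such sections restricts to the same element of $k(Y)=k(Y')$ on both models. So $B$ does not depend on $s$. Given a prime divisor of $Y$, we can choose $s$ so that $s|_Y$ does not vanish along it. Hence $B$ is effective, and
$$h_{\mathcal Y'}(D)-h_{\mathcal Y}(D)=H^2\cdot B\ge0 .$$
If equality holds then $B=0$, so $\mathcal L'|_{Y'}$ is mobile. As $D$ is ample on $X_0$, 2.4 shows that $\mathcal L'|_{Y'}$ is nef. ∎

**Proposition 2.6.** *Let $\Pi\subset\operatorname{Eff}(X_0)$ be a rational polyhedral cone with nonempty interior. Up to isomorphism, only finitely many models $\mathcal Y$ satisfy $\operatorname{Amp}(\mathcal Y)\cap\Pi\ne\emptyset$.*

*Proof.* Let $E_1,\dots,E_s$ be effective divisors generating $\Pi$, and assign to each model the vector $(h_{\mathcal Y}(E_j))_j\in\mathbb N^s$. Suppose that infinitely many models satisfy the condition. By Dickson's lemma, two non-isomorphic ones have $h_{\mathcal Y'}\le h_{\mathcal Y}$ on $\Pi$.

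By 2.5, every rational point of $\operatorname{Amp}(\mathcal Y)\cap\Pi$ is then nef on $Y'$. This intersection has nonempty interior, so some line bundle is ample on both $\mathcal Y$ and $\mathcal Y'$. By (2.3.2) its section rings on the two models agree. Taking $\operatorname{Proj}$ shows that the models are isomorphic, a contradiction. ∎

**Theorem 2.7.** *Suppose that $X_0$ has property* (N).

(2.7.1) *Then $X$ has property* (N), *and every rational nef class on $X$ is effective. If $\operatorname{Nef}^e(X_0)=\operatorname{Nef}(X_0)$, then $\operatorname{Nef}^e(X)=\operatorname{Nef}(X)$.*

(2.7.2) *The special fibers of the models of $X_0$ fall into finitely many isomorphism classes.*

*Proof.* Let $\Pi$ be a rational polyhedral fundamental domain in $\operatorname{Nef}^e(X_0)$. For a model $\mathcal Y$ and $\gamma\in\operatorname{Aut}(X_0)$, let $\mathcal Y^\gamma$ be the model obtained by composing the identification of the generic fiber with $\gamma$. Then $\operatorname{Amp}(\mathcal Y^\gamma)=\gamma_*\operatorname{Amp}(\mathcal Y)$.

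(2.7.1) Identify $N^1(X)$ with $N^1(X_0)$ through $\mathcal X$. By 2.6 there are $\gamma_1,\dots,\gamma_m$ such that every $\mathcal X^\gamma$ whose ample cone meets $\Pi$ is isomorphic to some $\mathcal X^{\gamma_i}$.

Let $D\in\operatorname{Amp}(X)$. Then $D$ is ample on $X_0$, so $\gamma_*D\in\Pi$ for some $\gamma$. Hence $\mathcal X^\gamma\cong\mathcal X^{\gamma_i}$ for some $i$, which means that $\gamma_i^{-1}\gamma$ extends to an automorphism of $\mathcal X$. Its restriction to $X$ carries $D$ into $(\gamma_i^{-1})_*\Pi$.

The cones $(\gamma_i^{-1})_*\Pi$ generate a rational polyhedral cone contained in $\operatorname{Eff}(X)$. By 2.1, its intersection $\Sigma$ with $\operatorname{Nef}(X)$ is rational polyhedral. We have just shown that the $\operatorname{Aut}(X)$-translates of $\Sigma$ cover $\operatorname{Amp}(X)$. So 2.2 gives the first two assertions. The last follows from the inclusions $\operatorname{Nef}(X)\subset\operatorname{Nef}(X_0)$ and $\operatorname{Eff}(X_0)\subset\operatorname{Eff}(X)$.

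(2.7.2) For any model $\mathcal Y$, some $\operatorname{Amp}(\mathcal Y^\gamma)$ meets $\Pi$, and $\mathcal Y^\gamma$ has the same special fiber as $\mathcal Y$. Apply 2.6. ∎

## §3 The movable case.

Let $D$ be a mobile divisor on $X$ which is not nef. We construct a flop in the direction of $D$ and lift it to $\mathcal X$.

Flops of smooth threefolds in characteristic $p$ were studied by Tanaka [T], who proved that they are smooth. The local facts in 3.1 and 3.2 belong to that circle of ideas (see also [K3]), and we claim no novelty for them. We include proofs in the form needed here.

Let $A$ be an ample divisor on $X$. The $D$-negative irreducible curves lie in the base locus of $|D|$, so there are finitely many. Therefore the least $t$ for which $D+tA$ is nef is positive and rational. Let $L$ be a positive integral multiple of $D+tA$, and let $E$ be the union of the curves of $L$-degree zero. It is nonempty, and $D$ is negative on each of its components.

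**Proposition 3.1.** *The divisor $L$ is semiample. It defines a birational morphism $\pi:X\to Z$ onto a normal projective variety, with exceptional locus $E$. We have $R\pi_*\mathcal O_X=\mathcal O_Z$, and $Z$ is Gorenstein with $\omega_Z\cong\mathcal O_Z$.*

*Proof.* The divisor $L$ is big on every subvariety not contained in the base locus of $|D|$. So $E$ is the locus appearing in 1.4. That theorem and Stein factorization give a contraction $\pi:X\to Z$ of $E$ onto a normal algebraic space.

Since $-D$ is $\pi$-ample, for large $n$ any $G\in|nD|$ satisfies $R^1\pi_*\omega_X(-G)=0$. Let $F$ be the absolute Frobenius. As $X$ is smooth, the trace map
$$F^e_*\bigl(\omega_X(-G)\bigr)\longrightarrow\omega_X$$
is surjective once $p^e$ exceeds the multiplicity of $G$ at every point. The functor $R^1\pi_*$ commutes with $F^e_*$. It is right exact because the fibers of $\pi$ have dimension at most one. Hence $R^1\pi_*\mathcal O_X\cong R^1\pi_*\omega_X=0$.

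Right exactness now gives $H^1(\mathcal O_E)=0$. So $L|_E$, which has degree zero on every component, is trivial. By 1.4, $L$ is semiample. The contraction it defines has the same fibers as $\pi$, so it is $\pi$. Finally, by Grothendieck duality the dualizing complex of $Z$ is $R\pi_*\omega_X[3]\cong\mathcal O_Z[3]$. ∎

**Lemma 3.2.** *Every point $z\in\pi(E)$ is a hypersurface double point of $Z$.*

*Proof.* The point $z$ is singular, since $\pi$ is small and is not an isomorphism over $z$. Let $\mathfrak m$ be its maximal ideal, let $W\to\operatorname{Spec}\mathcal O_{Z,z}$ be the normalized blowup of $\mathfrak m$, and write $\mathfrak m\mathcal O_W=\mathcal O_W(-G)$. Let $K_W$ be the divisor of a generator of $\omega_Z$. Every component of $G$ is exceptional over $X$, so $K_W$ is effective with the same support as $G$.

Take two general $k$-linear combinations $f_1,f_2$ of generators of $\mathfrak m$. As sections of the globally generated bundle $\mathcal O_W(-G)$ they cut out a curve $\widetilde C$. It meets $G$ in a nonempty finite set of smooth points of $W$. Let $\widetilde{\mathcal O}$ be its semilocal ring. This is a finite extension of the one-dimensional Gorenstein local ring $\mathcal O=\mathcal O_{Z,z}/(f_1,f_2)$, and the two agree away from the maximal ideal $\mathfrak n$ of $\mathcal O$. Put
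$$e=\ell(\widetilde{\mathcal O}/\mathfrak n\widetilde{\mathcal O})=G\cdot\widetilde C,\qquad\delta=\ell(\widetilde{\mathcal O}/\mathcal O),$$
where $\ell$ denotes length.

The conductor $\mathfrak c=\operatorname{Hom}_{\mathcal O}(\widetilde{\mathcal O},\mathcal O)$ is the dualizing module of $\widetilde{\mathcal O}$. By adjunction it is the fractional ideal $\mathcal O_{\widetilde C}(K_W-2G)$. Gorenstein duality gives $\ell(\mathcal O/\mathfrak c)=\delta$. Therefore
$$2\delta=\ell(\widetilde{\mathcal O}/\mathfrak c)=(2G-K_W)\cdot\widetilde C<2e .$$
On the other hand $\delta+1=\ell(\widetilde{\mathcal O}/\mathfrak n)\ge e$. So $\delta+1=e$ and $\mathfrak n=\mathfrak n\widetilde{\mathcal O}$. Then $\mathfrak n\subset\mathfrak c$, whence $\delta\le1$ and $e\le2$.

Since $\mathfrak n$ is an invertible ideal of $\widetilde{\mathcal O}$, we have $\dim\mathfrak n^j/\mathfrak n^{j+1}=e$ for all $j\ge1$. Thus $\mathcal O$ has embedding dimension and multiplicity at most two. It follows that $\mathcal O_{Z,z}$ has embedding dimension at most four and multiplicity at most two. ∎

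The flop is now obtained from Kollár's involution [K1], which Liedtke and Matsumoto [LMa] used in a similar way for families of K3 surfaces.

**Proposition 3.3.** *There is a Calabi–Yau threefold $X^+$ with a small birational morphism $X^+\to Z$, which is an isomorphism over $Z\setminus\pi(E)$, such that the strict transform $D^+$ is ample over $Z$. It has a lifting $\mathcal X^+$ over $R$ whose geometric generic fiber is a minimal model of $X_0$.*

*Proof.* Extend $L$ and $D$ to divisor classes $\mathcal L$ and $\mathcal D$ on $\mathcal X$. By 3.1 and Serre vanishing on $Z$, we may replace $L$ by a multiple which is base point free and has $H^1(X,mL)=0$ for all $m\ge1$. Then all sections of $mL$ lift. We obtain a morphism
$$q:\mathcal X\longrightarrow\mathcal Z=\operatorname{Proj}\bigoplus_{m\ge0}H^0(\mathcal X,m\mathcal L)$$
with special fiber $\pi$, where $\mathcal Z$ is normal and flat over $R$.

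The fibers of $q$ have dimension at most one. It is an isomorphism outside a closed set $T\subset\mathcal Z$ with $T\cap Z=\pi(E)$. So $T$ is finite over $R$ and $q$ is small. The divisor $-\mathcal D$ is $q$-ample, because it is ample on the fibers over closed points. Writing $\overline{\mathcal D}=q_*\mathcal D$, we have
$$\mathcal X=\operatorname{Proj}_{\mathcal Z}\mathcal A^-,\qquad\text{where}\qquad\mathcal A^{\pm}=\bigoplus_{m\ge0}\mathcal O_{\mathcal Z}(\pm m\overline{\mathcal D}).$$

Let $z\in\pi(E)$. By 3.2, flatness and Weierstrass preparation, the normal domain $\widehat{\mathcal O}=\widehat{\mathcal O}_{\mathcal Z,z}$ has the form
$$\widehat{\mathcal O}=P[w]/(w^2+aw+b),\qquad P=R[[x_1,x_2,x_3]].$$
As $P$ has characteristic zero, this is a Galois double cover, with involution $\iota(w)=-a-w$. For any Weil divisor $B$ on $\operatorname{Spec}\widehat{\mathcal O}$, the sum $B+\iota^*B$ comes from the factorial ring $P$ and is therefore principal. Hence
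$$\mathcal A^+\otimes\widehat{\mathcal O}\cong\iota^*(\mathcal A^-\otimes\widehat{\mathcal O}).\tag{$*$}$$

By faithful flatness, the stalk of $\mathcal A^+$ at $z$ is finitely generated. Every point of $T$ specializes to one of the finitely many points $z$, and off $T$ the algebra $\mathcal A^+$ is generated in degree one. So $\mathcal A^+$ is finitely generated, and $\mathcal X^+=\operatorname{Proj}_{\mathcal Z}\mathcal A^+$ is projective over $R$.

The schemes $\mathcal X^+$ and $\mathcal X$ agree over $\mathcal Z\setminus T$. By $(*)$, their base changes to $\widehat{\mathcal O}$ are isomorphic as $R$-schemes, by an isomorphism covering $\iota$. So $\mathcal X^+$ is smooth over $R$ at every closed point, hence everywhere, and its fibers over $\mathcal Z$ have dimension at most one. In particular its generic and special fibers are isomorphic in codimension one to those of $\mathcal X$.

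Let $\pi^+:X^+\to Z$ be the special fiber. The divisor $D^+$ is $\pi^+$-ample by construction, and $\omega_{X^+}$ is trivial. The same local isomorphism gives $R\pi^+_*\mathcal O_{X^+}=\mathcal O_Z$. Thus $H^1(\mathcal O_{X^+})=H^1(\mathcal O_Z)=H^1(\mathcal O_X)=0$. ∎

**Proposition 3.4.**

(3.4.1) *Any mobile divisor $D$ on $X$ becomes nef after finitely many of the flops in 3.3.*

(3.4.2) *Every minimal model of $X$ is a Calabi–Yau threefold which lifts to a minimal model of $X_0$.*

*Proof.* (3.4.1) Fix $G\in|D|$, and first consider a single flop. Let $v$ be a divisorial valuation. For large $m$, the bundle $\mathcal O(mD^+)$ is generated over $Z$ by $\pi^+_*\mathcal O(mD^+)=\pi_*\mathcal O(mD)$. Choose a section $s$ of this sheaf, near the center of $v$ on $Z$, which does not vanish at the center of $v$ on $X^+$. Then
$$m\bigl(v(G)-v(G^+)\bigr)=v(\operatorname{div}_X s)\ge0 .$$
If $v=v_C$ for a component $C$ of $E$, the inequality is strict, because $D\cdot C<0$ forces $s$ to vanish on $C$.

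Now suppose that we are given a sequence of flops $X=X^{(0)}\dashrightarrow X^{(1)}\dashrightarrow\cdots$, and let $G^{(n)}$ be the strict transform of $G$. Let $B\subset X$ be the base locus of $|D|$. Each flopping curve lies in the base locus of the transformed system. By induction, $X\setminus B$ is therefore an open subset of every $X^{(n)}$, disjoint from the flopping curves.

For a flopping curve $C\subset X^{(n)}$, the valuation $v_C$ has discrepancy one and its center on $X$ lies in $B$. By §1 it equals $v_{C'}$ for one of the finitely many curves $C'\subset B$. Consequently the nonnegative integer
$$\sum_{C'\subset B}v_{C'}(G^{(n)})$$
decreases strictly at each step, and the sequence is finite.

(3.4.2) Let $X'$ be a minimal model, $A'$ a very ample divisor on it, and $D$ the strict transform of $A'$. By (3.4.1) and 3.3, $D$ is nef on a Calabi–Yau threefold $Y$ which lifts to a minimal model of $X_0$.

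Let $a$ and $b$ be the projections from the normalized graph of $Y\dashrightarrow X'$. Write $a^*D\sim b^*A'+N$, where the fixed part $N$ is effective and exceptional for both projections. As $N$ is $b$-nef, the negativity lemma gives $N=0$. So $Y\to X'$ is a morphism. It is small and $X'$ is $\mathbb Q$-factorial, so it is an isomorphism. ∎

**Theorem 3.5.** *Suppose that $X_0$ has property* (M). *Then $X$ has property* (M). *Moreover $X$ has finitely many minimal models up to isomorphism, and each of them has property* (N).

*Proof.* By 1.2, $X_0$ has finitely many minimal models up to isomorphism, all with property (N). By (3.4.2), every minimal model of $X$ is the special fiber of a model of one of them. So (2.7.1) and (2.7.2) give the second assertion.

Choose representatives $X_1,\dots,X_m$ of the minimal models of $X$, birational maps $\phi_i:X\dashrightarrow X_i$, and rational polyhedral fundamental domains $\Pi_i\subset\operatorname{Nef}^e(X_i)$. Let $\Sigma\subset\operatorname{Mov}^e(X)$ be the cone generated by the $\phi_i^*\Pi_i$.

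A rational class $D$ in the interior of $\operatorname{Mov}(X)$ has a multiple represented by a mobile divisor. By (3.4.1), there is a birational map $\phi:X\dashrightarrow X_i$ for some $i$ such that $\phi_*D$ is nef. Composing with an automorphism of $X_i$, we may assume that $\phi_*D\in\Pi_i$. Then $\phi_i^{-1}\phi\in\operatorname{Bir}(X)$ carries $D$ into $\Sigma$. Now 2.2 gives (M). ∎

## §4 Fiber products and other threefolds.

Applying 2.7 and 3.5 to Schoen's construction gives the following extension of the theorem of Grassi and Morrison.

**Theorem 4.1.** *Let $k$ be algebraically closed of any characteristic $p>0$. Let $S_1,S_2\to\mathbb P^1$ be relatively minimal rational elliptic surfaces with section such that $X=S_1\times_{\mathbb P^1}S_2$ is smooth.*

(4.1.1) *The group $\operatorname{Aut}(X)$ has a rational polyhedral fundamental domain on the closed cone $\operatorname{Nef}(X)$.*

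(4.1.2) *The threefold $X$ has property* (M). *It has finitely many minimal models up to isomorphism, and each has property* (N).

*Proof.* The threefold $X$ is an anticanonical divisor in $S_1\times S_2$, so it is Calabi–Yau.

Each $S_i$ is the minimal resolution of a Weierstrass surface with rational double points, whose coefficients $a_j$ are binary forms of degree $j$. The lifts of these coefficients to the Witt ring $W(k)$ are Zariski dense in the space of all coefficients. We can therefore choose lifts for which the product of the two discriminants has $24$ distinct roots.

After a finite extension $R$ of $W(k)$, each lifted surface has a simultaneous resolution $\mathcal S_i\to\mathbb P^1_R$, by Artin [Ar]. This is a smooth proper algebraic space over $R$ with special fiber $S_i$. It is projective, because $H^2(\mathcal O_{S_i})=0$ allows us to lift an ample line bundle. The scheme $\mathcal X=\mathcal S_1\times_{\mathbb P^1_R}\mathcal S_2$ is flat and projective over $R$ with special fiber $X$, so it is a lifting of $X$.

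Its geometric generic fiber $X_0$ is the fiber product of two rational elliptic surfaces, each with twelve nodal fibers, lying over disjoint sets. The two generic elliptic curves are not isogenous, since their $j$-invariants have different poles. Such a threefold has property (N), with $\operatorname{Nef}^e(X_0)=\operatorname{Nef}(X_0)$, by [GM] (see also [GLW]). It has property (M) by [GLSW]. Apply 2.7 and 3.5. ∎

**Corollary 4.2.** *In every characteristic, every smooth hypersurface of multidegree $(2,2,2,2)$ in $(\mathbb P^1)^4$ has properties* (N) *and* (M).

*Proof.* In characteristic zero this is due to Cantat and Oguiso [CO] for the very general hypersurface, and to Lutz [Lu] for all smooth ones. In characteristic $p$, lift the equation and apply 3.5. ∎

The last statement takes the complex case of the conjecture, announced in [Li], as its hypothesis.

**Corollary 4.3.** *Assume that every complex Calabi–Yau threefold has property* (N), *respectively* (M).

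(4.3.1) *Then so does every Calabi–Yau threefold in positive characteristic which lifts.*

(4.3.2) *Given $n$ and a polynomial $Q$, the same holds, for all but finitely many $p$, for every Calabi–Yau threefold in $\mathbb P^n$ in characteristic $p$ with Hilbert polynomial $Q$.*

*Proof.* The first part follows from 2.7 and 3.5. For the second, the Hilbert scheme is of finite type over $\mathbb Z$, hence flat over $\mathbb Z[1/m]$ for some $m$. If $p\nmid m$, each of its $k$-points lifts to a finite extension of $W(k)$, and (4.3.1) applies. ∎

## References

[Ar] M. Artin, *Algebraic construction of Brieskorn's resolutions*, J. Algebra 29 (1974).

[CO] S. Cantat and K. Oguiso, *Birational automorphism groups and the movable cone theorem for Calabi–Yau manifolds of Wehler type via universal Coxeter groups*, Amer. J. Math. 137 (2015).

[CvS] S. Cynk and D. van Straten, *Small resolutions and non-liftable Calabi–Yau threefolds*, Manuscripta Math. 130 (2009).

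[GLSW] C. Gachet, H.-Y. Lin, I. Stenger and L. Wang, *The effective cone conjecture for Calabi–Yau pairs*, arXiv:2406.07307.

[GLW] C. Gachet, H.-Y. Lin and L. Wang, *Nef cones of fiber products and an application to the cone conjecture*, arXiv:2210.02779.

[GM] A. Grassi and D. R. Morrison, *Automorphisms and the Kähler cone of certain Calabi–Yau manifolds*, Duke Math. J. 71 (1993).

[H] M. Hirokado, *A non-liftable Calabi–Yau threefold in characteristic 3*, Tohoku Math. J. 51 (1999).

[Ka] Y. Kawamata, *On the cone of divisors of Calabi–Yau fiber spaces*, Internat. J. Math. 8 (1997).

[Ke] S. Keel, *Basepoint freeness for nef and big line bundles in positive characteristic*, Ann. of Math. 149 (1999).

[K1] J. Kollár, *Flops*, Nagoya Math. J. 113 (1989).

[K2] J. Kollár, *Rational curves on algebraic varieties*, Springer, 1996.

[K3] J. Kollár, *Relative MMP without $\mathbb Q$-factoriality*, Electron. Res. Arch. 29 (2021).

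[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[Li] Li, *The Morrison–Kawamata cone conjecture in dimension three*, Hexagon preprint 2612.03531v1 (2026).

[LM] M. Lieblich and D. Maulik, *A note on the cone conjecture for K3 surfaces in positive characteristic*, Math. Res. Lett. 25 (2018).

[LMa] C. Liedtke and Y. Matsumoto, *Good reduction of K3 surfaces*, Compos. Math. 154 (2018).

[Lo] E. Looijenga, *Discrete automorphism groups of convex cones of finite type*, Compos. Math. 150 (2014).

[Lu] W. Lutz, *The Morrison cone conjecture under deformation*, arXiv:2410.05949.

[MM] T. Matsusaka and D. Mumford, *Two fundamental theorems on deformations of polarized varieties*, Amer. J. Math. 86 (1964).

[Mo] D. R. Morrison, *Compactifications of moduli spaces inspired by mirror symmetry*, Astérisque 218 (1993).

[S1] C. Schoen, *On fiber products of rational elliptic surfaces with section*, Math. Z. 197 (1988).

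[S2] C. Schoen, *Desingularized fiber products of semi-stable elliptic surfaces with vanishing third Betti number*, Compos. Math. 145 (2009).

[T] H. Tanaka, *Elliptic singularities and threefold flops in positive characteristic*, preprint.

[W] P. M. H. Wilson, *The Kähler cone on Calabi–Yau threefolds*, Invent. Math. 107 (1992); erratum, 114 (1993).

[X] F. Xu, *On the cone conjecture and boundedness of rationally connected pairs*, arXiv:2612.18546.
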